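\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Wc}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\olc}{\mathrm{olc}}
\newcommand{\flo}[1]{\left\lfloor #1\right\rfloor}

\title{Counting log-concave sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A16, 05A20, 11P82, 49J45, 60C05}
\keywords{affine isoperimetric inequality, asymptotics, limit shapes, log-concave sequences, unimodal sequences}

\begin{document}

\begin{abstract}
We show that there are $\exp((C+o(1))n^{1/3})$ log-concave sequences of positive integers with sum $n$, and we obtain the corresponding results for odd and for strictly log-concave sequences. The constant $C$ is the maximum of a variational problem containing a floor function. We prove that every limit shape is symmetric and ends in exact parabolas $kx^2/4$ with $k$ an integer. We also show that a random probability vector of length $\ell$ is log-concave with probability asymptotic to $\frac{1}{6\ell^2}(\frac{2\pi}{\ell})^{2\ell}$, and that it then has the limit shape $2\sin^2(\pi x)$.
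\end{abstract}
\maketitle

\section{Introduction and statement of results}

A finite sequence $(a_j)$ of positive numbers is {\it log-concave} if
\begin{equation}\label{lcdef}
a_j^2\ge a_{j-1}a_{j+1}
\end{equation}
for all interior indices $j$, and {\it strictly log-concave} if equality never occurs. Its {\it weight} is the sum of its terms. We write $\lc(n)$ and $\lc^*(n)$ for the numbers of log-concave and strictly log-concave sequences of positive integers with weight $n$. Requiring all terms to be odd gives $\olc(n)$ and $\olc^*(n)$. For instance, the log-concave sequences of weight $5$ are
\[
(5),\ (1,4),\ (2,3),\ (3,2),\ (4,1),\ (1,2,2),\ (1,3,1),\ (2,2,1),\ (1,1,1,1,1),
\]
so that $\lc(5)=9$, $\lc^*(5)=8$, $\olc(5)=3$, and $\olc^*(5)=2$.

Log-concave sequences are unimodal, and unimodality is very often proved in this way (see \cite{Huh,St}). Indeed, they are precisely the sequences that preserve unimodality under convolution \cite{KG}. The enumeration of unimodal sequences by weight goes back to Auluck \cite{Au} and Wright \cite{Wr}. Bringmann and Lovejoy \cite{BL} proved that the numbers of odd unimodal and odd strongly unimodal sequences satisfy
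\begin{equation}\label{BL}
\mathrm{ou}(n)\sim\frac{e^{\pi\sqrt{2n/3}}}{2^{13/4}3^{1/4}n^{3/4}},\qquad
\mathrm{ou}^*(n)\sim\frac{e^{\pi\sqrt{n/3}}}{2^{5/2}3^{1/4}n^{3/4}};
\end{equation}
see \cite{BG,HL} for subsequent work. Such results rest on generating functions built from mock and false theta functions. Because \eqref{lcdef} is nonlinear, no comparable generating function is available for $\lc(n)$. Its first values are tabulated in \cite{OEIS}, but we know of no earlier determination of its order of growth.

In this paper we find the growth of all four functions and describe a typical sequence. For a log-concave function $f:\R\to[0,\infty)$ with $0<\int f<\infty$, let $I_f$ be the interior of $\{f>0\}$. We always take $f=0$ outside $I_f$. We call $f$ a {\it profile} if
\[
\mu_f:=\flo{\frac{f'^2}{f}}-f''\ge0\qquad\text{almost everywhere on }I_f.
\]
Here $f''$ is the pointwise second derivative, which exists almost everywhere. With $h(\mu):=(1+\mu)\log(1+\mu)-\mu\log\mu$, we put
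\[
S(f):=\int_{I_f}h(\mu_f(x))\,dx,\qquad M(f):=\int_\R f(x)\,dx,\qquad C:=\sup_{f\text{ a profile}}\frac{S(f)}{M(f)^{1/3}}.
\]

\begin{theorem}\label{T:count}
The supremum $C$ is attained, and $5.23<C<5.39$. As $n\to\infty$,
\[
\log\lc(n)\sim\log\lc^*(n)\sim Cn^{1/3},\qquad \log\olc(n)\sim\log\olc^*(n)\sim C\left(\frac n2\right)^{1/3}.
\]
\end{theorem}

\begin{remark}
The exponent $\frac13$ also occurs for partitions with non-negative second differences. That condition is linear, and these partitions are in bijection with partitions into triangular numbers \cite{An,CCH}.
\end{remark}

We call a profile $f$ {\it optimal} if $M(f)=1$, $S(f)=C$, and $f$ is weakly increasing on $(-\infty,0)$ and weakly decreasing on $(0,\infty)$. The next two theorems show that the integrality of the terms remains visible in the scaling limit.

\begin{theorem}\label{T:profile}
Every optimal profile $f$ is even and continuous, and no other optimal profile has the same value at $0$. Moreover, $I_f=(-b,b)$ for some $b<\infty$, and there are an integer $k\ge2$ and a number $b_0\in(0,b)$ such that
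\[
f(x)=\frac k4\,(b-|x|)^2\qquad\text{for } b_0\le|x|\le b.
\]
\end{theorem}

We index a log-concave sequence as $(a_{-r},\dots,a_s)$, where $a_0$ is its first largest term.

\begin{theorem}\label{T:shape}
For every $\e>0$ there exists $\delta>0$ such that the following holds for large $n$. For all but at most $e^{-\delta n^{1/3}}\lc(n)$ of the sequences counted by $\lc(n)$, there is an optimal profile $f$, with $I_f=(-b,b)$, such that
\[
\max_j\left|\frac{a_j}{n^{2/3}}-f\left(\frac{j}{n^{1/3}}\right)\right|<\e,\qquad \left|\frac r{n^{1/3}}-b\right|<\e,\qquad \left|\frac s{n^{1/3}}-b\right|<\e.
\]
\end{theorem}

\begin{remark}
In particular the rank $r-s$ is $o(n^{1/3})$ for almost all log-concave sequences. Limit shapes for unimodal sequences were found by Bridges \cite{Br}, and for partitions with non-negative second differences by DeSalvo and Pak \cite{DP}. Unlike these authors, we do not obtain a single explicit curve: the uniqueness of the optimal profile is left open.
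\end{remark}

Our last result concerns sequences whose length is small compared with their weight, and here the answer is explicit. Let $P_\ell$ be the probability that a uniformly distributed point $(X_1,\dots,X_\ell)$ of the simplex $X_j>0$, $\sum X_j=1$ is log-concave. Equivalently, $P_\ell$ is the limit, as $n\to\infty$, of the proportion of log-concave sequences among the compositions of $n$ into $\ell$ parts.

\begin{theorem}\label{T:length}
As $\ell\to\infty$,
\[
P_\ell\sim\frac1{6\ell^2}\left(\frac{2\pi}{\ell}\right)^{2\ell}.
\]
Conditionally on log-concavity, $\max_j|\ell X_j-2\sin^2(\frac{\pi j}\ell)|$ tends to $0$ in probability.
\end{theorem}

\begin{remark}
This may be compared with the probability that random points in the plane are in convex position \cite{Ba2,Mo}. Zeros of polynomials with random log-concave coefficients have been studied by Feldheim and Sen \cite{FS}.
\end{remark}

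The passage from a counting problem to a variational problem, and the appearance of affine arc length, are familiar from work on convex lattice polygons \cite{Ba1,VZ}. The new feature here is that the entropy depends discontinuously on the height and slope of the curve. This is what produces the integer $k$ in Theorem \ref{T:profile}.

Section 2 collects facts on entropy and log-concave functions and gives the bounds for $C$. Theorem \ref{T:count} is proved in Section 3, Theorems \ref{T:profile} and \ref{T:shape} in Section 4, and Theorem \ref{T:length} in Section 5. Section 6 lists some remaining questions.

\section{Preliminaries}

\subsection{An entropy function}

The function $h$ is increasing and concave, with $h(0)=0$ and $h'(\mu)=\log(1+\frac1\mu)\le\frac1\mu$. For each $0<\theta<1$ we have $h(\mu)\ll_\theta\mu^\theta$. For $m,T\ge0$ let
\[
E(m,T):=m\,h\left(\tfrac Tm\right),\qquad E(0,T):=0.
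\]
This function is continuous and weakly increasing in each variable. It is also concave and homogeneous of degree one, and hence superadditive. The number of vectors in $\N_0^m$ with sum $T\in\N_0$ is at most $e^{E(m,T)}$, and for $m\ge1$ it equals
\begin{equation}\label{binom}
\binom{T+m-1}{m-1}=e^{E(m,T)+O(\log(m+T+1))}.
\end{equation}

\begin{lemma}\label{L:Jensen}
Let $\nu$ be a finite non-negative measure on a compact interval $J$, and let $\mu$ be the density of its absolutely continuous part. If $J$ is partitioned into intervals $J_j$, then $\sum_jE(|J_j|,\nu(J_j))$ tends to $\int_Jh(\mu)$ as the mesh tends to $0$.
\end{lemma}

\begin{proof}
The sum is $\int_Jh(\mu^*)$, where $\mu^*:=\nu(J_j)/|J_j|$ on $J_j$. Along any sequence of partitions with mesh tending to $0$, Lebesgue's differentiation theorem gives $\mu^*\to\mu$ almost everywhere. The functions $h(\mu^*)$ are uniformly integrable, since $\int h(\mu^*)^2\ll\nu(J)$.
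\end{proof}

\subsection{Log-concave functions}

Let $f$ be log-concave with $0<\int f<\infty$, and let $f'$ denote its right derivative. On $I_f$ the function $f$ is locally Lipschitz, $f'=f\cdot(\log f)'$ is locally of bounded variation, and the singular part of $df'$ is non-positive. Thus $f$ is a profile if and only if
\[
\nu_f:=\flo{\frac{f'^2}f}dx-df'
\]
is a non-negative measure on $I_f$. The absolutely continuous part of $\nu_f$ has density $\mu_f$.

\begin{lemma}\label{L:compact}
Let $f_n$ be log-concave functions with maximum at $0$. Suppose that $\int f_n\to1$ and that $f_n(0)$ is bounded away from $0$ and $\infty$. Then a subsequence converges in $L^1$ to a log-concave function $f$ with $\int f=1$, and the convergence is locally uniform on $I_f$. If $x_n\to x\in I_f$ and $f$ is differentiable at $x$, then $(\log f_n)'(x_n)\to f'(x)/f(x)$ along this subsequence.
\end{lemma}

\begin{proof}
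The hypotheses give $f_n(\pm L)\le\frac12f_n(0)$ for some fixed $L$, so $f_n(x)\ll2^{-|x|/L}$. Now apply Helly's selection theorem and dominated convergence. The remaining assertions are standard properties of convergent sequences of concave functions \cite[Theorems 10.8 and 24.5]{Ro}.
\end{proof}

\subsection{The affine isoperimetric inequality}

The affine perimeter $\Omega$ of a plane convex body is the integral of the cube root of its curvature, defined almost everywhere, with respect to arc length. It satisfies $\Omega^3\le8\pi^2\cdot\mathrm{area}$ with no smoothness assumption (see \cite{Hug}). If $G\ge0$ is concave on a bounded interval, we may apply this to the region between the graphs of $G$ and $-G$. This gives
\begin{equation}\label{affine}
\left(\int(-G'')^{1/3}\right)^3\le2\pi^2\int G.
\end{equation}

\begin{lemma}\label{L:C}
We have $5.23<C<5.39$.
\end{lemma}

\begin{proof}
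Let $f$ be a profile. Put $y:=\int_{-\infty}^x\sqrt f$ and $G(y):=\sqrt{f(x)}$. Then $G'=f'/(2f)$ is weakly decreasing, $\int G\,dy=M(f)$, and
\[
(-G'')^{1/3}dy=2^{-1/3}\left(\tfrac{f'^2}{f}-f''\right)^{1/3}dx\ge2^{-1/3}\mu_f^{1/3}dx.
\]
By \eqref{affine} we get $\int\mu_f^{1/3}\le(4\pi^2M(f))^{1/3}$. The derivative of $h(\mu)\mu^{-1/3}$ has the sign of $2\mu\log(1+\frac1\mu)-\log(1+\mu)$. This expression first increases from $0$ and then decreases, and it vanishes at $\mu=5.23\ldots$. Hence $h(\mu)\le1.582\mu^{1/3}$ and $C\le1.582(4\pi^2)^{1/3}<5.39$.

For the lower bound take $f(x)=\frac72\cos^2x$ on $(-\frac\pi2,\frac\pi2)$. Then $M(f)=\frac{7\pi}4$ and $\mu_f=7-\{14\sin^2x\}$. The fractional part has mean $\frac12$, by the symmetry $x\mapsto\frac\pi2-x$. Concavity of $h$ gives $S(f)\ge\frac\pi2(h(6)+h(7))>9.244$, and so $C>5.23$.
\end{proof}

\section{Upper and lower bounds and the proof of Theorem \ref{T:count}}

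Halving a sequence with odd terms gives a sequence in $\Z+\frac12$. We therefore work with {\it lattice sequences}, by which we mean log-concave sequences $a=(a_{-r},\dots,a_s)$ whose terms all lie in $\Z$ or all lie in $\Z+\frac12$. For $-r\le i<s$ put
\[
d_i:=a_{i+1}-a_i\in\Z,\qquad \rho_i:=\frac{d_i}{a_i}.
\]
Log-concavity says that $\rho_i$ is weakly decreasing, or equivalently that $d_{i+1}-d_i\le d_i^2/a_i$. Thus
\begin{equation}\label{xi}
\xi_i:=\flo{\frac{d_i^2}{a_i}}-(d_{i+1}-d_i)\in\N_0.
\end{equation}
If $a$ has weight $n$, we write $N:=n^{1/3}$. We let $f_a$ be the function with $f_a(i/N)=a_i/N^2$ which is log-linear between these points and vanishes outside $[-\frac rN,\frac sN]$.

\begin{proposition}\label{P:upper}
Let $\sigma>0$. For $n$ in an unbounded set, let $\Ac_n$ be a set of lattice sequences of weight $n$ with $\log|\Ac_n|\ge(\sigma+o(1))N$. Then along a subsequence there are $a^{(n)}\in\Ac_n$ such that $f_{a^{(n)}}$ converges, as in Lemma \ref{L:compact}, to a profile $f$ with $M(f)=1$ and $S(f)\ge\sigma$.
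\end{proposition}

\begin{proof}
We begin by cutting each sequence into blocks. If $\rho_i\ne0$, the {\it type} of $i$ consists of the sign of $\rho_i$ and the numbers $Y,R\in2^\Z$ with
\[
Y\le a_i<2Y,\qquad R\le|\rho_i|<2R.
\]
The indices with $\rho_i=0$ form one more type. There are $O(\log^2n)$ types, and by monotonicity the indices of each type form an interval. We cut these intervals further at the multiples of $\lceil\sqrt N\rceil$ in $[-N^{5/4},N^{5/4}]$. This yields $O(N^{3/4})$ intervals, which we call {\it blocks}.

To an interval of indices $[i_0,i_1]$ we attach $m:=i_1-i_0$ and $T:=\sum_{i_0\le i<i_1}\xi_i$. The {\it skeleton} of $a$ is the list of the tuples $(i_0,i_1,a_{i_0},d_{i_0},T)$ over all blocks. Each entry takes $n^{O(1)}$ values, so there are $e^{o(N)}$ skeletons. By \eqref{xi}, a sequence is determined by its skeleton and the numbers $\xi_i$ occurring in the sums $T$. Choosing the most frequent skeleton, we find $a=a^{(n)}\in\Ac_n$ with
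\begin{equation}\label{skeleton}
\sum_{\text{blocks}}E(m,T)\ge(\sigma+o(1))N.
\end{equation}

Next we discard most types. The type with $\rho_i=0$ contributes nothing to \eqref{skeleton}. For the whole interval $[i_0,i_1]$ of any other type we have $RY\le|d_i|<4RY$ and $\sum_{i_0\le i<i_1}|d_i|<Y$. Therefore
\[
m\le\min\left(\frac1R,\frac nY\right),\qquad T\le2R\sum_{i_0\le i<i_1}|d_i|+|d_{i_1}-d_{i_0}|\le6RY.
\]
Let $u$ be the larger and $v$ the smaller of $Y/N^2$ and $RN$. Then $m\le N/u$ and $T\le6Nuv$. By superadditivity, the blocks of this type contribute at most
\[
\frac Nu\,h\left(6u^2v\right)\ll N\min\left(v^{1/2},u^{-1/2}v^{1/4}\right).
\]
Given $K\ge2$, call a type and its indices {\it central} if $\frac1K\le v\le u\le K$. Summing geometric series, we see that the other types contribute $O(K^{-1/4}N)$ in all. There are $O_K(1)$ central types, so their values of $T$ add up to at most $c_KN$ for some constant $c_K$.

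Since $\sigma>0$, we can fix $K$ so that $a$ has a central index $i$ for all large $n$. Then $a_0\ge N^2/K$. For $j$ between $0$ and $i$, the monotonicity of $\rho$ gives $a_j\ge a_0(1-\frac{2K}N)^{|j|}$, which is at least $\frac12a_0$ if $|j|\le\frac N{4K}$. Hence either $a_0\le2a_i$ or $n\ge\frac{Na_0}{8K}$, and in both cases $a_0\le8KN^2$. It follows that $\int f_a=1+O(1/N)$. Lemma \ref{L:compact} now gives a subsequence with limit $f$.

If $f$ is differentiable at $x\in I_f$ and $i/N\to x$, then $a_i/N^2\to f(x)$ and $d_i/N\to f'(x)$. The numbers $d_i^2/a_i$ are bounded while $i/N$ stays in a compact subset of $I_f$. We sum \eqref{xi} and use Fatou's lemma and the upper semicontinuity of the floor function. For points of differentiability $x<x'$ in $I_f$ this gives
\begin{equation}\label{usc}
0\le\limsup_{n\to\infty}\frac1N\sum_{Nx\le i<Nx'}\xi_i\le\nu_f([x,x']).
\end{equation}
In particular $f$ is a profile.

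Finally, let $K\ge2$ be arbitrary, and take points of differentiability $x_0<\dots<x_q$ in $I_f$. By \eqref{usc} and superadditivity, the blocks inside $[Nx_{j-1},Nx_j)$ contribute at most $NE(x_j-x_{j-1},\nu_f([x_{j-1},x_j]))+o(N)$. An index of any remaining block lies outside $[Nx_0,Nx_q)$ or within $O(\sqrt N)$ of some $Nx_j$. Central indices have $a_i\ge N^2/K$, so at most $KN(1-\int_{x_0}^{x_q}f)+o(N)$ of the remaining indices are central. Thus \eqref{skeleton} implies
\[
\sigma\le\sum_{j=1}^qE\big(x_j-x_{j-1},\nu_f([x_{j-1},x_j])\big)+E\left(K\Big(1-\int_{x_0}^{x_q}f\Big),c_K\right)+O\left(K^{-1/4}\right).
\]
We let the mesh tend to $0$, using Lemma \ref{L:Jensen}. We then let $[x_0,x_q]$ exhaust $I_f$, and lastly let $K\to\infty$. The result is $\sigma\le S(f)$.
\end{proof}

For the lower bound, the difficulty is that a small perturbation of a profile may lower $\flo{f'^2/f}$ on a whole interval. We make room by subtracting a constant from $f$, which increases $f'^2/f$ without changing $f''$.

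\begin{proposition}\label{P:lower}
Let $f$ be a profile and $\alpha\in\{0,\frac12\}$. Let $n\to\infty$ through $\N$ if $\alpha=0$, and through $\frac12\N$ if $\alpha=\frac12$. Then the number of strictly log-concave sequences of weight $n$ with terms in $\Z+\alpha$ is at least
\[
\exp\left(\left(S(f)M(f)^{-1/3}-o(1)\right)n^{1/3}\right).
\]
\end{proposition}

\begin{proof}
Fix a compact interval $J\subset I_f$ of positive length and $0<\e<\min_Jf$. Put $g:=f-\e$, and define $L$ by $L^3\int_Jg=n$, so that $L\ge(n/M(f))^{1/3}$. Let $\eta>0$ be small. Below, $n$ is large in terms of $\eta$, and the constants in $O(\eta)$ depend only on $f$ and $J$.

As $f'$ has bounded variation on $J$, there is a partition $x_0<\dots<x_q$ of $J$, of mesh less than $\eta$, such that $f'$ oscillates by less than $\eta$ on each $J_j:=(x_{j-1},x_j)$. Let $k_j$ be the maximum of $\flo{f'^2/f}$ on $J_j$, and put
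\[
t_j:=k_j|J_j|-f'(x_j-)+f'(x_{j-1})\ge\nu_f(J_j)\ge\int_{J_j}\mu_f.
\]
With $i_j:=\flo{Lx_j}$, we define integers $d_i$ for $i_{j-1}\le i<i_j$, for $j=1,\dots,q$ in turn. The first of them is $\flo{Lf'(x_{j-1})}$, or the last value of the preceding group if that is smaller. The others are given by
\[
d_{i+1}=d_i+k_j-\zeta_i\qquad(i_{j-1}\le i<i_j-1),
\]
where the $\zeta_i\in\N_0$ are arbitrary subject to having sum $\flo{Lt_j}$. By \eqref{binom} and Jensen's inequality, the total number of choices is
\begin{equation}\label{choices}
\exp\Big(L\sum_jE(|J_j|,t_j)+o(L)\Big)\ge\exp\Big(L\int_Jh(\mu_f)+o(L)\Big).
\end{equation}

The first and last values in the $j$-th group do not depend on the choices, and by induction they are $Lf'(x_{j-1})+O_\eta(1)$ and $Lf'(x_j-)+O_\eta(1)$. Since every increment within the group is at most $k_j$, it follows that
\begin{equation}\label{dclose}
d_i=L\big(f'(x)+O(\eta)\big)\qquad(i_{j-1}\le i<i_j,\ x\in J_j).
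\end{equation}
For each $i$, one of the following holds:
\begin{enumerate}
\item $d_{i+1}\le d_i$;
\item $i$ and $i+1$ belong to the $j$-th group, and $1\le d_{i+1}-d_i\le k_j$.
\end{enumerate}
In case (2) there is $x\in J_j$ with
\begin{equation}\label{room}
f'(x)^2\ge k_jf(x)\ge k_jg(x)+\e,
\end{equation}
so $d_i$ and $d_{i+1}$ have the same sign if $\eta$ is small. We now add $1$ to every non-negative $d_i$. This preserves \eqref{dclose} and the above alternative, and afterwards no $d_i$ vanishes.

Form the sequence with first term $\flo{L^2g(x_0)}+\alpha$ and differences $d_i$. By \eqref{dclose},
\begin{equation}\label{aclose}
a_i=L^2\big(g(x)+O(\eta)\big)\qquad(i_{j-1}\le i\le i_j,\ x\in J_j),
\end{equation}
and the weight is $n+O(\eta L^3)$. If necessary, delete the last term to make the weight congruent to $n$ modulo $1$. Then add to all terms the least integer which makes the weight at least $n$. This integer is $O(\eta L^2)$, so \eqref{aclose} still holds and all terms are positive.

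We have $d_{i+1}-d_i<d_i^2/a_i$ for every $i$. In case (1) this holds because $d_i\ne0$. In case (2) it holds because \eqref{dclose}, \eqref{room}, and \eqref{aclose} give $d_i^2-k_ja_i\ge L^2(\e-O(\eta))>0$. The weight exceeds $n$ by an integer of size $O(L)$, which we subtract from the first term. This preserves positivity and strict log-concavity.

These adjustments affect only the first and last differences, which do not depend on the $\zeta_i$. Hence different choices give different sequences. The proposition follows from \eqref{choices} on letting $J$ exhaust $I_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:count}]
The bounds for $C$ are Lemma \ref{L:C}. Proposition \ref{P:upper} shows that there are at most $e^{(C+o(1))N}$ lattice sequences of weight $n$. Proposition \ref{P:lower} gives the matching lower bound for strictly log-concave sequences in each of $\Z$ and $\Z+\frac12$. Odd sequences of weight $n$ correspond to sequences in $\Z+\frac12$ of weight $\frac n2$, so all four asymptotic formulas follow. Finally, Proposition \ref{P:upper} with $\sigma=C$, applied to the set of all lattice sequences of weight $n$, produces an optimal profile.
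\end{proof}

\section{Optimal profiles and the proofs of Theorems \ref{T:profile} and \ref{T:shape}}

Let $V(f):=S(f)-\frac C3M(f)$. Since $S\le CM^{1/3}$, every profile has $V(f)\le\frac{2C}3$, with equality if and only if $M(f)=1$ and $S(f)=C$. A {\it half-profile} is a profile $g$ with $I_g=(0,b)$, $b\le\infty$, which is weakly decreasing on $I_g$. Its even extension is again a profile. Therefore $V(g)\le\frac C3$, and equality forces $M(g)=\frac12$. In the case of equality we call $g$ {\it extremal}.

It follows that if $f$ is optimal, then the restrictions of $f(x)$ and $f(-x)$ to $x>0$ are both extremal half-profiles. An extremal half-profile cannot be constant on an initial interval, because deleting that interval would increase $V$. By log-concavity it is therefore strictly decreasing.

We now reduce to a problem of first order. For a strictly decreasing half-profile $g$ of height $H:=g(0+)$, define $t>0$ and $w$ by
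\[
g(x)=He^{-2t},\qquad w(t):=\frac{g'(x)^2}{g(x)}.
\]
We put $w(t):=\infty$ if $g$ does not take the value $He^{-2t}$. Then
\[
dx=2\sqrt H\,e^{-t}w^{-1/2}dt,\qquad \mu_g=\mu[w]:=\flo w-\frac w2+\frac{w'}4.
\]
The function $g$ is log-concave exactly when $t$ is convex in $x$, that is, when $e^{2t}w(t)$ is weakly increasing. Let
\[
A(w):=\int_0^\infty e^{-t}w^{-1/2}h(\mu[w])\,dt,\qquad B(w):=\int_0^\infty e^{-3t}w^{-1/2}dt,\qquad F_c:=A-cB,
\]
where the integrands vanish if $w=\infty$. Let $\Wc$ be the set of right-continuous $w:(0,\infty)\to(0,\infty]$ such that $e^{2t}w$ is weakly increasing, $B(w)<\infty$, and $\mu[w]\ge0$ almost everywhere on $\{w<\infty\}$. For such $w$ the singular part of $dw$ is non-negative.

For each $H$, the elements $w\not\equiv\infty$ of $\Wc$ correspond bijectively to the strictly decreasing half-profiles of height $H$, and
\[
S(g)=2H^{1/2}A(w),\qquad M(g)=2H^{3/2}B(w).
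\]
Thus if $g$ is extremal, then $w$ maximizes $F_c$ on $\Wc$, where $c:=\frac{CH}3$.

The set $\Wc$ is closed under the pointwise maximum $\vee$ and minimum $\wedge$. Derivatives agree almost everywhere on the set where two functions agree, so
\begin{equation}\label{lattice}
A(u\vee v)+A(u\wedge v)=A(u)+A(v),\qquad B(u\vee v)+B(u\wedge v)=B(u)+B(v).
\end{equation}
We use these identities in the manner of Topkis \cite{To}.

In the next three lemmas $w$ comes from an extremal half-profile. Write $w_t(s):=w(t+s)$, $c(t):=ce^{-2t}$, and $w(0-):=0$. We may replace the part of $w$ after time $t$ by any $u\in\Wc$ which starts at or above $w(t-)$. Hence for $t\ge0$,
\begin{equation}\label{splice}
F_{c(t)}(u)\le F_{c(t)}(w_t)\qquad\text{whenever } u\in\Wc,\ u(0+)\ge w(t-).
\end{equation}
Note that $w(t-)\le w(t)$. Every constant $k\in\N$ lies in $\Wc$, with
\begin{equation}\label{const}
F_c(k)=k^{-1/2}\left(h\left(\tfrac k2\right)-\tfrac c3\right).
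\end{equation}

\begin{lemma}\label{L:monotone}
Either $w$ is weakly increasing, or $w$ is finite and eventually weakly decreasing.
\end{lemma}

\begin{proof}
Suppose that $0<t_1<t_2$ and $w(t_2)\le w(t_1)<\infty$. Put $u:=w_{t_1}$ and $v:=w_{t_2}$. By \eqref{splice},
\[
F_{c(t_1)}(u\vee v)+F_{c(t_2)}(u\wedge v)\le F_{c(t_1)}(u)+F_{c(t_2)}(v).
\]
By \eqref{lattice} this says that $(c(t_1)-c(t_2))(B(u\vee v)-B(u))\ge0$. As $c(t_1)>c(t_2)$ and $B$ is strictly decreasing, we conclude that $w_{t_2}\le w_{t_1}$.

If $w$ is not weakly increasing, then such a pair $t_1,t_2$ exists. Let $q\in\N$ and $\delta:=(t_2-t_1)/q$. There is $t\in[t_1,t_2-\delta]$ with $w(t+\delta)\le w(t)$. By the first part of the proof, $w(t'+\delta)\le w(t')$ for all $t'\ge t_2$. Since $q$ is arbitrary and $w$ is right-continuous, $w$ is weakly decreasing on $[t_2,\infty)$.
\end{proof}

\begin{lemma}\label{L:bounded}
The limit $\omega:=\lim_{t\to\infty}w(t)$ is finite.
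\end{lemma}

\begin{proof}
The limit exists by Lemma \ref{L:monotone}. If it is infinite, then $w$ is weakly increasing. Choose $k\in\N$ with $h(\frac k2)>3+c$, and let $t:=\inf\{t'>0:w(t')\ge k\}$ and $u:=w_t$. Where $u$ is finite,
\[
h(\mu[u])\le h\left(\frac u2+\frac{u'}4\right)\le h\left(\frac u2\right)+\frac{u'}{2u}.
\]
The function $z:=k^{-1/2}-u^{-1/2}$ is non-negative, bounded, and weakly increasing, with $z'=\frac12u^{-3/2}u'$. Therefore $\int_0^\infty e^{-s}z'\,ds\le\int_0^\infty e^{-s}z\,ds$. Combining these facts gives
\[
F_{c(t)}(u)-F_{c(t)}(k)\le\int_0^\infty e^{-s}\big(\varphi(u(s))-\varphi(k)\big)ds,\qquad \varphi(y):=\frac{h(\frac y2)-1-c}{\sqrt y},
\]
where $\varphi(\infty)=0$. For $y\ge k$ we have $2y^{3/2}\varphi'(y)\le3+c-h(\frac y2)<0$. As $u\ge k$ and $u\not\equiv k$, the integral is negative. This contradicts \eqref{splice}, because $w(t-)\le k$.
\end{proof}

\begin{lemma}\label{L:lock}
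There is an integer $k\ge2$ such that $w(t)=k$ for all large $t$.
\end{lemma}

\begin{proof}
Where $w<1$, the condition $\mu[w]\ge0$ reads $w'\ge2w$. So $w$ cannot remain below $1$, and $k:=\flo\omega\ge1$.

Suppose that $w(t)<k$ for all large $t$. Then $k\ge2$ and $w$ increases to $\omega=k$. As $t\to\infty$, we have $w_t\to k$ uniformly and $\int_0^\infty w_t'\to0$, while $\flo{w_t}=k-1$. Jensen's inequality for the measure $e^{-s}ds$ gives $\limsup F_{c(t)}(w_t)\le k^{-1/2}h(\frac k2-1)$. This contradicts \eqref{splice} and \eqref{const}.

Hence, fixing $y_1\in(\omega,k+1)$, we have $w(t)\in[k,y_1]$ for large $t$. On this interval $m(y):=k-\frac y2$ is bounded below by a positive constant. Let $Q$ be an antiderivative of $\frac14y^{-1/2}h'(m(y))$, and put
\[
\Phi(s,y):=y^{-1/2}\left(h(m(y))-c(t)e^{-2s}\right)+Q(y).
\]
For large $t$, the derivative
\[
\frac{\partial\Phi}{\partial y}=-\frac{h(m(y))-c(t)e^{-2s}}{2y^{3/2}}-\frac{h'(m(y))}{4y^{1/2}}
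\]
is bounded and is at most $-\gamma$, where $\gamma>0$ is independent of $s,t,y$. By concavity, $h(\mu[w])\le h(m(w))+\frac14h'(m(w))w'$. We insert this and integrate by parts, recalling that the singular part of $dw$ is non-negative. This gives
\begin{equation}\label{tangent}
F_{c(t)}(w_t)\le\int_0^\infty e^{-s}\Phi(s,w(t+s))\,ds-Q(w(t)).
\end{equation}

For small $\delta$ with $0\le\delta\le w(t)-k$, the function $u(s):=w(t)-\min(\delta,s\sqrt\delta)$ lies in $\Wc$. For $u$ the same calculation is an equality up to $O(\int u'^2)=O(\delta^{3/2})$. Moreover $\int_0^\infty|u-(w(t)-\delta)|\,ds\le\delta^{3/2}$. Thus
\[
F_{c(t)}(u)=\int_0^\infty e^{-s}\Phi(s,w(t)-\delta)\,ds-Q(w(t))+O\big(\delta^{3/2}\big).
\]
Together with \eqref{splice} and \eqref{tangent}, this shows that
\begin{equation}\label{key}
\int_0^\infty e^{-s}\big(\Phi(s,w(t)-\delta)-\Phi(s,w(t+s))\big)ds\le K\delta^{3/2},
\end{equation}
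with $K$ independent of $t$ and $\delta$.

If $\omega>k$, we may fix $\delta>0$ and let $t\to\infty$ in \eqref{key}. We get $\gamma\delta\le K\delta^{3/2}$, which is false for small $\delta$. So $\omega=k$, and for large $t$ we may take $\delta=w(t)-k$. Then \eqref{key} gives
\[
\gamma D(t)\le K(w(t)-k)^{3/2},\qquad\text{where } D(t):=\int_0^\infty e^{-s}(w(t+s)-k)\,ds\ge0.
\]
The function $D$ is locally Lipschitz, tends to $0$, and satisfies $D'=D-(w-k)$ almost everywhere. Hence $D'\le-\gamma'D^{2/3}$ for large $t$, with $\gamma'>0$. As long as $D$ is positive, $D^{1/3}$ therefore decreases at least linearly. So $D$ vanishes at some finite time, and $w=k$ from then on.

Finally, $h(\frac12)=0.954\ldots$ is less than $2^{-1/2}h(1)=0.980\ldots$. Thus \eqref{splice} and \eqref{const}, with $u=2$ and $t$ large, exclude $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:profile}]
Let $u$ and $v$ come from extremal half-profiles of the same height. Both maximize $F_c$, and by \eqref{lattice} so do $u\vee v$ and $u\wedge v$. These two functions therefore give extremal half-profiles, each with $M=\frac12$. Hence $B(u\vee v)=B(u\wedge v)$, and so $u=v$. This shows that an optimal profile $f$ is even and is determined by $f(0)$. By Lemma \ref{L:lock}, $f$ tends to $0$ at the right end of $I_f$, and near that end $(\sqrt f)'=-\frac12\sqrt k$. The remaining assertions follow.
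\end{proof}

\begin{proof}[Proof of Theorem \ref{T:shape}]
Let $\Ac_n$ be the set of sequences for which no such $f$ exists. If the theorem fails, then $\log|\Ac_n|\ge(C+o(1))N$ along a subsequence. Proposition \ref{P:upper} gives $a=a^{(n)}\in\Ac_n$ such that $f_a$ converges to an optimal profile $f$. The convergence is locally uniform on $(-b,b)$. Since $f_a$ is unimodal and $f$ is continuous, it is uniform on $\R$. To reach a contradiction, it suffices to show that $r/N$ and $s/N$ tend to $b$.

Clearly $\liminf r/N\ge b$. Fix $x\in(-b,-b_0)$ and let $i:=\flo{Nx}$, so that $d_i^2/a_i\to k\ge2$. Suppose that $d_j^2<a_j$ for some $j<i$. Then $0<d_{j+1}\le d_j$ by \eqref{xi}, and hence $d_{j+1}^2<a_{j+1}$. By induction $d_i^2<a_i$, which is false for large $n$. Thus $d_j\ge\sqrt{a_j}$, and so $\sqrt{a_{j+1}}-\sqrt{a_j}\ge\frac13$, for all $j<i$. It follows that at most $3\sqrt{a_i}=(3\sqrt{f(x)}+o(1))N$ terms precede $a_i$. Letting $x\to-b$ gives $r/N\to b$. Reading the sequence backwards gives $s/N\to b$.
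\end{proof}

\section{Proof of Theorem \ref{T:length}}

Throughout this section $p(t):=2\sin^2(\pi t)$ and $\sigma(t):=2\pi^2/\sin^2(\pi t)$. With $W$ a two-sided Brownian motion and $\alpha,\beta\in\R$, let
\[
U(t):=\alpha+\beta\left(t-\tfrac12\right)+\int_{1/2}^t(t-s)\sigma(s)\,dW(s)\qquad(0<t<1).
\]
We first evaluate a Gaussian integral by the method of Gelfand and Yaglom \cite{GY}.

\begin{lemma}\label{L:Gauss}
We have
\[
Z:=\int_{\R^2}\mathbb E\exp\left(-\frac12\int_0^1pU^2dt\right)d\alpha\,d\beta=\frac{8\pi^2}3.
\]
\end{lemma}

\begin{proof}
Let $Z(\e)$ be the same expression with the inner integral taken over $[\e,1-\e]$. By translation invariance, we may start the diffusion $(U,U')$ at time $\e$ from Lebesgue measure. By the Feynman--Kac formula, its density $\phi(t,y_1,y_2)$, weighted by $\exp(-\frac12\int_\e^tpU^2)$, solves
\[
\partial_t\phi=-y_2\partial_{y_1}\phi+\tfrac12\sigma^2\partial_{y_2}^2\phi-\tfrac12py_1^2\phi,\qquad\phi(\e,\cdot)=1.
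\]
This density is Gaussian in $\mathbf y=(y_1,y_2)^T$, and substitution shows that
\[
\phi=\frac{\exp\left(-\frac12\mathbf y^T\mathsf Y\mathsf X^{-1}\mathbf y\right)}{\sqrt{\det\mathsf X}},\qquad
\mathsf X=\begin{pmatrix}U_1&U_2\\U_1'&U_2'\end{pmatrix},\qquad
\mathsf Y=\begin{pmatrix}-Q_1'&-Q_2'\\Q_1&Q_2\end{pmatrix}.
\]
Here the $(U_i,Q_i)$ are the solutions of
\begin{equation}\label{Jacobi}
U_i''=\sigma^2Q_i,\qquad Q_i''=-pU_i
\end{equation}
with $\mathsf X(\e)=I$ and $\mathsf Y(\e)=0$. Integrating over $\mathbf y$ gives $Z(\e)=2\pi(\det\mathsf Y(1-\e))^{-1/2}$.

With $x:=\pi t$, direct differentiation shows that a basis of solutions of \eqref{Jacobi} is
\begin{gather*}
\left(x\cot x,\ \frac{x\sin2x-2\sin^2x}{4\pi^2}\right),\qquad
\left(\frac{3(\sin2x-2x\cos2x)}{8\pi\sin^2x},\ \frac{3(3\sin2x-4x-2x\cos2x)}{16\pi^3}\right),\\
\left(\cot x,\ \frac{\sin2x}{4\pi^2}\right),\qquad
\left(\frac{\cos2x}{\sin^2x},\ \frac{3-2\sin^2x}{2\pi^2}\right).
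\end{gather*}
The first two have $\mathsf X(\e)=I+O(\e)$, $Q_i(\e)=O(\e^4)$, and $Q_i'(\e)=O(\e^3)$. We achieve $\mathsf Y(\e)=0$ by adding $O(\e^3)$ times the third solution and $O(\e^4)$ times the fourth, and this changes $\mathsf X(\e)$ by $O(\e)$. Hence the $(U_i,Q_i)$ tend to the first two solutions as $\e\to0$. For these we have $Q_1(1)=0$, $Q_1'(1)=\frac12$, and $Q_2(1)=-\frac9{8\pi^2}$. All four second components are smooth at $t=1$, so $\det\mathsf Y(1-\e)\to\frac9{16\pi^2}$. Since $Z(\e)$ decreases to $Z$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:length}]
We may take $X_j=a_j/\sum_ia_i$, where the $a_j$ are independent exponential variables of mean $1$. Put $x_j:=\log a_j$, and let $\kappa_j:=2x_j-x_{j-1}-x_{j+1}$ for $1<j<\ell$. Then
\[
P_\ell=\int_{\kappa_2,\dots,\kappa_{\ell-1}\ge0}\exp\Big(\sum_{j=1}^\ell(x_j-e^{x_j})\Big)dx_1\cdots dx_\ell.
\]
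We recentre this integral at the expected shape. Let
\[
t_j:=\frac{j-\frac12}\ell,\quad p_j:=p(t_j),\quad u_j:=x_j-\log p_j,\quad s_j:=\sin\frac{\pi j}\ell,\quad c_j:=\frac{s_js_{j-1}}{2s_1^2}.
\]
We have $c_0=c_1=c_\ell=c_{\ell+1}=0$ and $c_{j+1}-2c_j+c_{j-1}=\cos(2\pi t_j)=1-p_j$. With $\psi(u):=e^u-1-u\ge0$, summation by parts gives
\[
\sum_j(x_j-e^{x_j})=\sum_j(p_j\log p_j-p_j)-\sum_{1<j<\ell}c_j\kappa_j-\sum_jp_j\psi(u_j).
\]
Let $m:=\flo{\ell/2}$ and write
\[
u_j=\ell^{-1/2}\big(\alpha+\beta(t_j-t_m)\big)+g_j,\qquad g_m=g_{m+1}=0.
\]
The $g_j$ depend only on the $\kappa_j$, and $dx=\ell^{-2}d\alpha\,d\beta\,d\kappa$. Therefore
\begin{equation}\label{exact}
P_\ell=\frac{\exp\sum_j(p_j\log p_j-p_j)}{\ell^2\prod_{1<j<\ell}c_j}\,Z_\ell,\qquad Z_\ell:=\int_{\R^2}\mathbb E\,e^{-\sum_jp_j\psi(u_j)}d\alpha\,d\beta,
\end{equation}
where now the $\kappa_j$ are independent exponential variables with means $c_j^{-1}$.

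The function $p\log p-p$ is continuously differentiable, and its integral over $[0,1]$ is $-\log2$. By the midpoint rule, the numerator in \eqref{exact} is asymptotic to $2^{-\ell}$. From $\prod_{0<j<\ell}s_j=2^{1-\ell}\ell$ we get $\prod_{1<j<\ell}c_j=2^{4-3\ell}\ell^2s_1^{2-2\ell}$. Hence
\begin{equation}\label{prefactor}
P_\ell\sim\frac{(2s_1)^{2\ell-2}}{4\ell^4}Z_\ell\sim\frac{Z_\ell}{16\pi^2\ell^2}\left(\frac{2\pi}\ell\right)^{2\ell}.
\end{equation}

It remains to show that $Z_\ell\to Z$. We give the estimates for $j\le m$, the other side being symmetric. For $1<j\le m$ we have $c_j\asymp j^2$ and
\[
2\log p_j-\log p_{j-1}-\log p_{j+1}=-2\log\left(1-\frac{s_1^2}{\sin^2(\pi t_j)}\right)=c_j^{-1}+O\left(j^{-4}\right).
\]
Summing twice, we obtain
\begin{equation}\label{g}
g_j=-\sum_{j<i\le m}(i-j)\left(\kappa_i-c_i^{-1}\right)+O\left(j^{-2}\right).
\end{equation}
Fix $\alpha$ and $\beta$. On compact subsets of $(0,1)$ we have $\ell^2c_j^{-1}=\sigma(t_j)+o(1)$. By Donsker's theorem, $\sqrt\ell\,u_{\flo{\ell t}}$ converges in law to $U(t)$, locally uniformly on $(0,1)$.

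To control the ends, note that $\log\mathbb E\,e^{-\lambda(\kappa_i-c_i^{-1})}\le\frac12\lambda^2c_i^{-2}$ for $\lambda\ge0$. Thus \eqref{g} gives $\mathbb E\,u_j\ll j^{-1/2}$ and $\mathbb E\,e^{u_j}\le\exp(\mathbb E\,u_j+O(1/j))$. It follows that $\mathbb E\,\psi(u_j)\ll1/j$, and so
\[
\mathbb E\sum_{j\le\e\ell}p_j\psi(u_j)\ll\e^2.
\]
Therefore $\sum_jp_j\psi(u_j)$ converges in law to $\frac12\int_0^1pU^2$. In particular, the integrand of $Z_\ell$ converges pointwise to that of $Z$.

Next let $R:=|\alpha|+|\beta|\ge1$. There is an absolute constant $\gamma>0$ such that, for large $\ell$, at least $\gamma\ell$ indices with $t_j\in[\frac14,\frac34]$ satisfy $|\alpha+\beta(t_j-t_m)|\ge2\gamma R$. By \eqref{g} and Doob's inequality, the maximum of $\sqrt\ell|g_j|$ over $t_j\in[\frac14,\frac34]$ has bounded fourth moment. So it exceeds $\gamma R$ with probability $O(R^{-4})$. If it does not, then $\sum_jp_j\psi(u_j)\gg R$, because $\ell\psi(y/\sqrt\ell)\gg\min(y^2,|y|)$. The integrand of $Z_\ell$ is thus $O((1+|\alpha|+|\beta|)^{-4})$ uniformly in $\ell$, and $Z_\ell\to Z$ by dominated convergence. The asymptotic formula now follows from \eqref{prefactor} and Lemma \ref{L:Gauss}.

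Finally, the law of $(a_j)$ conditioned on log-concavity has density $Z_\ell^{-1}e^{-\sum p_j\psi(u_j)}$ with respect to the product of $d\alpha\,d\beta$ and the law of the $\kappa_j$. By the same dominated convergence, $\max\{|u_j|:\e\le t_j\le1-\e\}$ tends to $0$ in conditional probability for every $\e>0$. Since $a_j=p_je^{u_j}$ is unimodal, $\max_j|a_j-p_j|$ also tends to $0$. In particular $\ell^{-1}\sum_ja_j\to1$, and the second assertion follows.
\end{proof}

\section{Conclusion}

Two questions about Theorems \ref{T:count}--\ref{T:shape} remain open.

The first is whether the optimal profile is unique, and what the values of $C$ and $k$ are. By Theorem \ref{T:profile}, uniqueness amounts to showing that only one height $f(0)$ occurs. Different values of $k$ compete with each other, so we expect that a rigorous numerical comparison is needed.

The second is the size of $\log\lc(n)-Cn^{1/3}$. On the parabolic arcs, $d_i-\sqrt{ka_i}$ resembles a random walk pressed against a wall by a force of order $n^{-1/3}$. This suggests a negative correction of order $n^{1/9}$, which we have not proved. If it is present, then $\lc(n)$ is not asymptotic to a constant times $n^{-\theta}e^{Cn^{1/3}}$ for any $\theta$, in contrast with \eqref{BL}.

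\end{document}
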